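\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\TB}{TB}
\DeclareMathOperator{\CS}{CS}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Iterated doubles of knots with coprime $A$-polynomials]{Independence of Iterated Whitehead Doubles of Knots with Coprime $A$-polynomials}
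\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Whitehead doubles of knots with non-negative Thurston--Bennequin number are shown to be independent in the smooth concordance group whenever the $A$-polynomials of the companions are coprime in a suitable sense. For small companions the same holds for the $r$-th iterated doubles, and under a condition on boundary slopes it holds for all iterates of all the companions at once. In particular, knots $D^r(T_{p,q})$ with distinct pairs $(r,pq)$ are independent, with no growth condition. All of these families remain independent modulo $0$-bipolar knots.
\end{abstract}

\maketitle

\section{Introduction}

The untwisted, positively clasped Whitehead double $D(K)$ of a knot $K\subset S^3$ is obtained from the Whitehead link by removing a neighborhood of one component and gluing in the exterior of $K$, with meridian and longitude exchanged. Repeating the operation $r$ times gives the iterated double $D^r(K)$. These knots have Alexander polynomial one and are therefore topologically slice \cite{FQ}, so whatever they contribute to the smooth concordance group $\mathcal C$ is invisible to classical invariants. Two questions have guided the study of this contribution.

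\begin{problem}[1.38 in \cite{Kirby}] If $D(K)$ is slice, must $K$ be slice?\end{problem}

\begin{problem}[Hedden--Kirk \cite{HK}] Does $D$ carry independent subsets of $\mathcal C$ to independent subsets?\end{problem}

Write $\TB(K)$ for the maximal Thurston--Bennequin number. Rudolph \cite{R1,R2} proved that no iterated double of a knot with $\TB\geq0$ is slice, Hedden \cite{Hedden} extended this to knots with $\tau>0$, and Park \cite{Park} proved the independence of the first two iterates for $T_{2,2m+1}$, $m\geq 2$. Infinite independent families of doubles were found by Hedden and Kirk \cite{HK}. For iterated doubles, the main theorem of Pinz\'on-Caicedo \cite{PC} states that $\{D^{r_i}(T_{p_i,q_i})\}_i$ is independent provided that
\begin{equation}\label{growth}
p_iq_i(4p_iq_i-1)<p_{i+1}q_{i+1}(p_{i+1}q_{i+1}-1).
\end{equation}
Later, Nozaki, Sato and Taniguchi \cite{NST} used filtered instanton homology to prove that the family $\{D(T_{p,q+np})\}_{n\geq0}$ is independent. Daemi, Imori, Sato, Scaduto and Taniguchi \cite[Corollary 1.12]{DISST} did the same for $\{D^r(T_{p,q+np})\}_{n\geq 0}$ with $r$ fixed. Further families of satellites are treated in \cite{HPC,DHMS,So}. The instanton arguments put the members of a family in a linear order, by computing Chern--Simons invariants or by building definite cobordisms, and so they apply to specially chosen families.

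This article gives a criterion that requires no such ordering. Let $\{K_i\}$ be knots with $\TB\geq 0$, and suppose that the $A$-polynomials $A_{K_i}(M,L)$ and $A_{K_j}(M,\pm L)$ have no common factor for $i\ne j$. Theorem~\ref{main} shows the following.
\begin{itemize}
\item The family $\{D(K_i)\}_i$ is independent.
\item If the $K_i$ are small, then $\{D^r(K_i)\}_i$ is independent for every $r\ge1$.
\item If, in addition, their $A$-polynomials detect no boundary slope in $[-1,1]$, then the whole two-parameter family $\{D^r(K_i)\}_{r\geq1,\,i}$ is independent.
\end{itemize}
This applies to infinite families of hyperbolic companions as well as to torus knots. For the latter, Corollary~\ref{torus} replaces \eqref{growth} by the condition that the pairs $(r_i,p_iq_i)$ be distinct. The conclusion is also stronger than independence in $\mathcal C$. A knot is \emph{$0$-bipolar} \cite{CHH} if it bounds null-homologous disks both in a positive definite and in a negative definite simply connected 4--manifold with boundary $S^3$. Slice knots are $0$-bipolar, and no non-trivial combination of the members of one of these families is.

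The obstruction is a one-parameter deformation of the invariant $r_0$ of \cite{NST,DISST}, and the way in which it yields independence comes from those papers. We deform the Chern--Simons functional by a shearing perturbation, as in \cite{BD,KM04,Zentner}, which moves the holonomy around the meridian. The derivative of a critical value is then the holonomy around the longitude. Hence two doubles whose invariants agree for uncountably many values of the parameter share a factor of the $A$-polynomial, and no Chern--Simons invariant has to be computed. Floer theories with other meridional holonomies appear in \cite{Imori} and \cite[Section 7]{DISST}. The advantage of a perturbation is that it leaves the unfiltered theory unchanged, so that the known non-vanishing theorem still applies.

\medskip
\textbf{Outline:} Section~\ref{sec:reps} studies the effect of doubling on $SU(2)$ representations. Section~\ref{sec:gauge} defines the obstruction, and Section~\ref{sec:cob} establishes its behavior under cobordisms and connected sums. The independence results are proved in Section~\ref{sec:proof}.

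\section{Satellites and their representations}\label{sec:reps}

Let $E(K)$ be the exterior of $K$, with meridian $\mu$ and longitude $\lambda$. Denote by $P(K)\subset(\C^*)^2$ the set of pairs $(M,L)$ for which some non-abelian representation $\rho\colon\pi_1E(K)\to SU(2)$ satisfies
\[\rho(\mu)=\diag(M,M^{-1}),\qquad \rho(\lambda)=\diag(L,L^{-1}).\]
This set is preserved by $(M,L)\mapsto(M^{-1},L^{-1})$, and $M^2\neq1$ on it because $\mu$ normally generates the group. Its Zariski closure is a finite union of points and irreducible curves, and we call the latter the \emph{curves of $K$}. Each is defined by a factor of the $A$-polynomial $A_K$ of \cite{CCGLS}. Throughout, $A_K$ is formed from those components of the character variety that contain irreducible characters. For a curve $C$ we regard $M$ and $L$ as meromorphic functions on its smooth projective model $\overline C$.

\begin{definition}
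Knots $K$ and $K'$ are \emph{coprime} if only finitely many $(M,L)\in P(K)$ have $(M,L)$ or $(M,-L)$ in $P(K')$.

A curve $C$ is \emph{tame} if, at every point of $\overline C$, the condition $M\neq0,\infty$ implies $L\neq 0,\infty$, and $M^2=1$ implies $L^2=1$. An \emph{end} of $C$ is a zero or pole of $M$ on $\overline C$, and its \emph{slope} is $-\ord L/\ord M$. The curve is \emph{steep} if no end has slope in $[-1,1]$. A knot is tame, or steep, if all of its curves are.
\end{definition}

Thus $K$ and $K'$ are coprime if $A_K(M,L)$ and $A_{K'}(M,\pm L)$ have no common factor. The slopes of ends are among the boundary slopes detected by $A_K$ \cite{CCGLS}. On a tame curve $M$ is not constant.

Small knots, that is, knots with no closed essential surface in their exterior, are tame. Indeed, a point of $\overline C$ with $M\ne0,\infty$ comes from a point of a completed curve of characters at which the trace of $\mu$ is finite. An ideal point of this kind would give an essential surface that is closed or has meridional boundary, and a small knot has neither \cite[Theorem 2.0.3]{CGLS}. So the point comes from a representation into $SL_2(\C)$, and $L\neq 0,\infty$. If $M^2=1$, the image of $\mu$ is central or parabolic, and in both cases $L^2=1$.

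The next lemma is a form of the known description of the characters of the Whitehead link; compare \cite{Ruppe,Tran}. Put $\br z=z+z^{-1}-2$.

\begin{lemma}\label{link}
Let $(M,L)\in P(D(J))$. There are $(M_0,L_0)\in P(J)$ and $\kappa\neq0$ such that, with $m=M^2$, $k=M_0$ and $n=L_0^2$, we have $n\ne1$ and
\begin{align}
\kappa(Lm+1)&=(L-1)(m-1),\label{e1}\\
\kappa(kn+1)&=(k-1)(n-1),\label{e2}\\
\br L&=\kappa(\kappa+\br n),\label{e3}\\
\br k&=\kappa(\kappa+\br m).\label{e4}
\end{align}
Each $(M_0,L_0)$ arises in this way from finitely many $(M,L)$. If $m=-1$, then $L=1$.
\end{lemma}

\begin{proof}
The group of the Whitehead link is generated by meridians $a,b$ whose longitudes are $\lambda_a=[b,a][b^{-1},a]$ and $\lambda_b=[a,b][a^{-1},b]$. (The mirror convention replaces $L,L_0$ by their inverses, which affects nothing below.) In $E(D(J))$ we have $\mu=a$, $\lambda=\lambda_a$, $\mu_J=\lambda_b$ and $\lambda_J=b$.

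Let $\rho$ realize $(M,L)$. If $\rho(a)$ and $\rho(b)$ commuted, then $\rho$ would kill $\mu_J$, hence $\pi_1E(J)$, and would be abelian. So $\kappa=2-\tr\rho([a,b])$ is not zero and $\rho(\lambda_J)$ is not central. The restriction of $\rho$ to $E(J)$ is therefore non-abelian, and gives a point $(M_0,L_0)\in P(J)$ with $n\neq1$.

Set $e=aba^{-1}$, so that $be^{-1}=[b,a]$ and $\lambda_a=[b,e^{-1}]$. Let $w$ be the product of the off-diagonal entries of $\rho(b)$. The diagonal entries of $\rho(be^{-1})$ are $1+w(1-m^{-1})$ and $1+w(1-m)$, and those of $\rho(e^{-1}b)$ are the same in the opposite order. Hence $\kappa=w\br m$, and the relation $be^{-1}=\lambda_ae^{-1}b$ gives
\[1+w(1-m^{-1})=L\,(1+w(1-m)).\]
Multiplying by $m-1$ yields \eqref{e1}. Next apply the identity
\[\tr[X,Y]=(\tr X)^2+(\tr Y)^2+(\tr XY)^2-\tr X\tr Y\tr XY-2\]
to $X=\rho(b)$ and $Y=\rho(e^{-1})$. Here $\tr X=\tr Y$ has square $\br n+4$ and $\tr XY=2-\kappa$, so the result is \eqref{e3}. Exchanging $a$ and $b$ gives \eqref{e2} and \eqref{e4}.

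Since $k\ne1$ and $n\neq1$, equation \eqref{e2} determines $\kappa$ from $(k,n)$, and then \eqref{e3} and \eqref{e4} determine $\br L$ and $\br m$. This proves the finiteness. Lastly, if $m=-1$ and $L\neq1$, then $\kappa=2$ by \eqref{e1} and $k=-1$ by \eqref{e4}, which is impossible on $P(J)$.
\end{proof}

\begin{lemma}\label{tame}
Let $J$ be tame and let $\Gamma$ be a curve of $D(J)$.
\begin{enumerate}[(a)]
\item $\Gamma$ is tame.
\item At every point of $\overline\Gamma$ with $M^2=-1$ we have $L\in\{1,\,3\pm2\sqrt2\}$.
\item If every curve of $J$ is steep or has an end of slope zero, then $\Gamma$ has an end of slope zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose infinitely many points of $\Gamma\cap P(D(J))$, and for each a tuple $(M,L,M_0,L_0,\kappa)$ as in Lemma~\ref{link}. After passing to an infinite subset, the points $(M_0,L_0)$ are distinct and lie on one curve $C$ of $J$. A positive-dimensional component of the Zariski closure of the tuples is generically finite over $C$, so it is a curve. Its smooth projective model $X$ maps onto both $\overline\Gamma$ and $\overline C$, and \eqref{e1}--\eqref{e4} hold among meromorphic functions on $X$, with $\kappa\not\equiv0$. We evaluate them at points of $X$.

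(a) Suppose that $m\neq0,\infty$ and $L\in\{0,\infty\}$ at some point. There $\kappa$ is finite by \eqref{e1}, so $k\neq0,\infty$ by \eqref{e4}, and $n\neq0,\infty$ because $C$ is tame. This contradicts \eqref{e3}. Suppose next that $m=1$ and $L\neq-1$. The same four steps give $\kappa=0$, $k=1$, $n=1$ and $L=1$.

(b) If $m=-1$ and $L\neq1$, those steps give $\kappa=2$, $k=-1$, $n=1$ and $\br L=4$.

(c) If $C$ has an end of slope zero, there is a point with $k\in\{0,\infty\}$ and $n\neq0,\infty$. There $\kappa$ is finite by \eqref{e2}, so $L\neq0,\infty$ by \eqref{e3} and $m\in\{0,\infty\}$ by \eqref{e4}, as required.

If $C$ is steep, counting zeros and poles gives $\deg n>\deg k^2$ on $X$. So there is a zero of $n-1$ at which
\[\ord(n-1)>\ord(k-1)+\ord(k+1).\]
At this point $k\neq0,\infty$, by steepness. Hence $kn+1=k(n-1)+(k+1)$ has the same order as $k+1$, and \eqref{e2} gives $\ord\kappa>2\ord(k-1)=\ord\br k\geq0$. It follows that $L=1$ by \eqref{e3}, while $\br m=\br k/\kappa-\kappa$ has a pole.
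\end{proof}

\begin{proposition}\label{coprime}
Let $K$ and $K'$ be knots.
\begin{enumerate}[(a)]
\item If they are coprime, then $P(D(K))\cap P(D(K'))$ is finite.
\item If they are coprime and tame, then so are $D(K)$ and $D(K')$.
\item If they are tame and steep, and possibly equal, then $D^r(K)$ and $D^{r'}(K')$ are coprime whenever $r>r'\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(M,L)$ be a common point other than $(\pm i,1)$, and let $(k,n)$ and $(k',n')$ be given by Lemma~\ref{link} for $K$ and $K'$. By \eqref{e1} we have $Lm+1\neq0$, so $\kappa$ is the same for both knots. Then \eqref{e3} and \eqref{e4} give $n'=n^{\pm1}$ and $k'=k^{\pm1}$. Inverting $(k',n')$ if necessary, assume $n'=n$. If $k'=k^{-1}$, then \eqref{e2} for $K'$ reads $\kappa(n+k)=(1-k)(n-1)$. Adding \eqref{e2} for $K$ gives $\kappa(k+1)(n+1)=0$, so $n=-1=n^{-1}$. In every case $(k',n')=(k,n)^{\pm1}$, that is, one of $(M_0,\pm L_0)$ lies in $P(K')$. There are finitely many such $(M_0,L_0)\in P(K)$, and hence finitely many $(M,L)$.

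(b) Tameness is Lemma~\ref{tame}(a). In view of part (a), it remains to see that $(M,L)\mapsto(M,-L)$ cannot carry a curve of $D(K)$ to a curve of $D(K')$. If it did, then at a point with $M^2=-1$ both $L$ and $-L$ would be positive, by Lemma~\ref{tame}(b). Such a point exists because $M$ is not constant.

(c) By Lemma~\ref{tame} and induction, $D^{r-r'}(K)$ is tame and each of its curves has an end of slope zero. No curve of $K'$ has one, even after the sign of $L$ is changed. So $D^{r-r'}(K)$ and $K'$ are coprime. Now apply part (b) $r'$ times.
\end{proof}

\section{The 4--dimensional obstruction}\label{sec:gauge}

We first recall what is needed from Daemi and Scaduto \cite{DS}. Consider $SU(2)$ connections on $S^3\setminus K$ whose holonomy around small meridians is asymptotically traceless. Normalize the Chern--Simons functional $\CS$ so that its periods are the integers. For a small generic holonomy perturbation $\pi$, the functional $\CS+\pi$ gives a $\Z$-graded complex
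\[\wC(K)=C\oplus C[1]\oplus\mathscr R\theta,\qquad\mathscr R=\Z[T^{\pm1},U^{\pm1}].\]
Here $C$ is generated by the irreducible critical points and $\theta$ is the reducible one. An operator $\chi$ maps the first summand identically to the second and kills the other two. It anticommutes with the differential $\tilde d$, and $\tilde d\theta\in\im\chi$. For the unknot $O$ the complex is $\mathscr R\theta$. A \emph{local map} is a chain map of degree zero that commutes with $\chi$ and sends $\theta$ into $\theta+\im\chi$. A tensor product of two such complexes has the same structure, with $\chi$ acting as a derivation and with reducible generator $\theta\otimes\theta$.

In each degree $\wC(K)$ is a finitely generated free $\Z[T^{\pm1}]$-module, and each basis element carries a real lift of the value of the perturbed functional. Its \emph{level} is this number minus the value at $\theta$. The level $\ell(z)$ of a chain is the largest level of a basis element occurring in it, with $\ell(0)=-\infty$. The differential does not raise levels, and levels add in tensor products.

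A \emph{definite concordance} from $K$ to $K'$ is a cobordism of pairs $(W,S)\colon(S^3,K)\to(S^3,K')$ such that $H_1(W;\Z)=0$, $b^+(W)=0$, and $S$ is an annulus which is trivial in $H_2(W,\partial W)$. If both knots have signature zero, the double cover of $W$ branched over $S$ is negative definite, so $(W,S)$ is a negative definite pair in the sense of \cite{DS}. The \emph{sum cobordism} from $(S^3,K)\sqcup(S^3,K')$ to $(S^3,K\#K')$ consists of a single 1--handle of pairs.

\begin{theorem}[{\cite[Sections 3, 6, 7]{DS}, \cite[Theorem 1.1, Corollary 1.2]{DISST}}]\label{quoted}\leavevmode
\begin{enumerate}[(a)]
\item A definite concordance between knots of signature zero induces a local map $\wC(K)\to\wC(K')$. The sum cobordism induces a local map $\wC(K)\otimes\wC(K')\to\wC(K\#K')$. The matrix entries of these maps are weighted counts of perturbed instantons on the cobordism, some of them subject to holonomy conditions.
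\item There is a knot invariant $\tilde s$ which equals the slice genus for quasipositive knots, and which vanishes if there are local maps in both directions between $\wC(K)$ and $\wC(O)$.
\end{enumerate}
\end{theorem}

In this section and the next, $K$ denotes a connected sum $K_1\#\cdots\#K_\nu$ in which each $K_j$ is a Whitehead double or the concordance inverse of one. This includes $O=D(O)$, and all such knots have signature zero. The exterior $E(K)$ is the union of the $E(K_j)$ and a space $Q$, the product of a planar surface with the meridian $\mu$. The boundary of $Q$ consists of the tori $F_0=\partial E(K)$ and $F_j=\partial E(K_j)$. Their longitudes satisfy $\lambda_0=\lambda_1+\dots+\lambda_\nu$ in $H_1(Q)$.

For $0\le j\le\nu$, let $N_j=S^1\times D^2$ be a thin solid torus about the curve $\mu+\lambda_j$ on $F_j$. Fix a smooth class function $\phi$ on $SU(2)$ and a compactly supported 2--form $\omega$ of integral one on $D^2$, and set
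\[h_j(A)=\int_{x\in D^2}\phi\big(\mathrm{Hol}_{S^1\times\{x\}}A\big)\,\omega .\]
Say that $\diag(e^{i\vartheta},e^{-i\vartheta})$ has \emph{angle} $\vartheta$, and let $g(\vartheta)$ be the value of $\phi$ on it. The critical points of $\CS+\sum t_jh_j$ have a standard description \cite{BD,KM04,Zentner}. They are flat away from collars of the $F_j$ and abelian on these collars. As one crosses the $j$-th collar moving away from the knot, the angles $(\alpha,\beta)$ of the holonomies along $(\mu,\lambda_j)$ change by
\begin{equation}\label{shear}
c^{-1}t_j\,g'(\alpha+\beta)\,(1,-1),
\end{equation}
where $c\ne0$ depends only on conventions. Conversely, flat connections on the pieces that match in this way assemble to a critical point. We choose $\phi$ so that $g(\vartheta)=c(\vartheta-\pi/2)$ for $|\vartheta-\pi/2|\leq1$, and we use the perturbations
\begin{equation}\label{pert}
h=u\,h_0+v\,(h_1+\dots+h_\nu).
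\end{equation}
The word \emph{small} will mean that $|u|$ and $|v|$ are below a positive constant, which may depend on the finitely many knots and cobordisms under discussion.

\begin{lemma}\label{crit}
Let $h$ be small and put $t=u+v$. The critical points of $\CS+h$ correspond to the conjugacy classes of representations $\rho\colon\pi_1E(K)\to SU(2)$ for which $\rho(\mu)$ has angle $\pi/2+t$. The angles $\beta_j$ of $\rho(\lambda_j)$ are close to zero, and at the critical point corresponding to $\rho$,
\[h_j=c\,(t+\beta_j)\quad(j\geq1),\qquad h_0=c\,(u+\nu v+\beta_1+\dots+\beta_\nu).\]
\end{lemma}

\begin{proof}
By \eqref{shear}, the angle of $\mu$ on every piece is $\pi/2+O(|u|+|v|)$. As $\mu$ is central in $\pi_1Q$, the holonomy on $Q$ is diagonal. By the last assertion of Lemma~\ref{link}, every representation of $\pi_1E(K_j)$ with traceless meridian kills $\lambda_j$. By compactness, the angle $\beta_j$ of $\lambda_j$ on $E(K_j)$ is close to zero. It follows that $\alpha+\beta$ is close to $\pi/2$ on every torus, including $F_0$. So the change \eqref{shear} is $(u,-u)$ at $F_0$ and $(v,-v)$ at the other tori.

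Thus $\mu$ has angle $\pi/2+u$ on $Q$ and $\pi/2+t$ on each $E(K_j)$, while $\lambda_j$ has angle $\beta_j+v$ on $Q$. This gives the formulas. A critical point amounts to a tuple of representations of the groups $\pi_1E(K_j)$, all sending $\mu$ to the diagonal matrix of angle $\pi/2+t$, up to simultaneous diagonal conjugation. These are the stated representations of $\pi_1E(K)$.
\end{proof}

We now build $\wC(K)$ and its levels from $\CS+h+\pi$, where $h$ is small but fixed and the generic perturbation $\pi$ tends to zero. The analysis of the irreducible moduli spaces allows any holonomy perturbation \cite{KM11}. Of the reducibles, the constructions of \cite{DS} require a unique and non-degenerate reducible critical point, and on each cobordism a unique reducible solution of each topological type, the one of least index being regular. These conditions hold when $h=0$ and persist when $h$ is small. Indeed, since $b_1=b^+=0$, the gauge-fixed abelian equations consist of an invertible linear operator and a term with Lipschitz constant $O(|u|+|v|)$. They therefore have a unique solution, close to the unperturbed one, and non-degeneracy, regularity and indices are stable under small changes.

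If $A_\tau$ is a smooth path of critical points for a path of functionals $\CS+h^\tau$, then
\begin{equation}\label{envelope}
\frac{d}{d\tau}\,(\CS+h^\tau)(A_\tau)=\frac{\partial h^\tau}{\partial\tau}(A_\tau).
\end{equation}
Let $\Sp(K,h)\subset\R$ be the set of levels of all lifts of irreducible critical points of $\CS+h$. The non-abelian representations in Lemma~\ref{crit} form a semialgebraic set. It has finitely many components, each connected by piecewise smooth paths, so by \eqref{envelope} the set $\Sp(K,h)$ is a finite union of cosets of $\Z$. By Uhlenbeck compactness and the non-degeneracy of $\theta$, the levels of the irreducible generators lie in any prescribed $\epsilon$-neighborhood of $\Sp(K,h)$ once $\pi$ is small enough.

For two small perturbations $h,h'$ there is a local continuation map. It raises levels by at most
\begin{equation}\label{cont}
2\sup|h-h'|+\epsilon,
\end{equation}
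where $\epsilon\to0$ with the generic perturbations. One term $\sup|h-h'|$ is the usual energy estimate for a linear interpolation. The other bounds the change in the value at $\theta$, by \eqref{envelope}.

\begin{definition}\label{def:r}
Let $\rr(K,h)\in[0,\infty]$ be the supremum of the numbers $a$ with the following property. For every $\epsilon>0$ there are arbitrarily small generic $\pi$ and chains $z\in\theta+\im\chi$ of degree zero such that
\[\ell(z)\leq\epsilon,\qquad\ell(\tilde dz)\leq-a+\epsilon.\]
For small $t$, write $\rr_t(K)=\rr(K,th_0)$ and $\Sp_t(K)=\Sp(K,th_0)$.
\end{definition}

The chain $z=\theta$ shows that $a=0$ has this property. By \eqref{cont} with $h'=h$, the words ``arbitrarily small'' may be replaced by ``all sufficiently small''.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item If $\rr(K,h)<\infty$, then $-\rr(K,h)\in\Sp(K,h)$.
\item If $\rr(K,h)=\infty$, there is a local map $\wC(O)\to\wC(K)$ for the complex with $h=0$.
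\item For small $t$ we have $\rr_t(K)=\rr(K,t(h_1+\dots+h_\nu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $a=\rr(K,h)$ and suppose $-a\notin\Sp(K,h)$. For some $\delta>0$ and all small $\pi$, no irreducible generator has level within $\delta$ of $-a$. The chain $\tilde dz$ lies in $\im\chi$, so it involves only irreducible generators. Hence $\ell(\tilde dz)\leq-a+\delta$ implies $\ell(\tilde dz)\leq-a-\delta$, contrary to the definition of $a$.

(b) Fix one complex with $h=0$, and push the chains of Definition~\ref{def:r} into it by continuation. By \eqref{cont} we obtain chains $z\in\theta+\im\chi$ with $\ell(\tilde dz)$ arbitrarily negative. There are finitely many basis elements in degree $-1$, so one of these chains is a cycle. Then $\theta\mapsto z$ is a local map.

(c) Let $h^\tau$, $0\leq\tau\leq1$, be the perturbation \eqref{pert} with $u=\tau t$ and $v=(1-\tau)t$. By Lemma~\ref{crit}, the critical points for all $\tau$ correspond to the same representations. Along the path given by any one of them, the derivative \eqref{envelope} is
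\[t\,(h_0-h_1-\dots-h_\nu)=c\,t^2\tau\,(1-\nu).\]
This is the same for every representation, including the abelian one. So $\Sigma=\Sp(K,h^\tau)\cup\Z$ does not depend on $\tau$.

Let $\delta>0$ be smaller than the least distance between two points of $\Sigma$, and take $\tau,\tau'$ with $2\sup|h^\tau-h^{\tau'}|<\delta$. Let $a\in-\Sigma$ satisfy $a\leq\rr(K,h^\tau)$. Continuation produces chains $z'$ for $h^{\tau'}$ with $\ell(z')\leq\delta+2\epsilon$ and $\ell(\tilde dz')\leq-a+\delta+2\epsilon$. All levels may be assumed to lie within $\epsilon$ of $\Sigma$, and $0,-a\in\Sigma$. For small $\epsilon$ it follows that $\ell(z')\leq\epsilon$ and $\ell(\tilde dz')\leq-a+\epsilon$, so $a\leq\rr(K,h^{\tau'})$. With (a), this gives $\rr(K,h^\tau)\leq\rr(K,h^{\tau'})$. By symmetry $\rr(K,h^\tau)$ is locally constant in $\tau$, and hence constant.
\end{proof}

The link with Section~\ref{sec:reps} is the following.

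\begin{proposition}\label{disjoint}
Let $K$ and $K'$ be Whitehead doubles with $P(K)\cap P(K')$ finite. Then $\Sp_t(K)$ and $\Sp_t(K')$ are disjoint for all but countably many small $t$.
\end{proposition}

\begin{proof}
The non-abelian representations of $\pi_1E(K)$ with $\rho(\mu)$ diagonal of angle $\pi/2+t$ form a semialgebraic family with parameter $\sin t$. We apply Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}. After finitely many values of $t$ are removed, each remaining interval carries finitely many smooth sections $\rho_j(t)$ which together meet every component of every fiber. Let $\beta_j(t)$ be the angle of the longitude under $\rho_j(t)$, and let $f_j(t)$ be a smooth lift of the level of the corresponding critical point. Then $\Sp_t(K)=\bigcup_j(f_j(t)+\Z)$. By \eqref{envelope} and Lemma~\ref{crit},
\[\frac{df_j}{dt}=c\,(t+\beta_j(t))-c\,t=c\,\beta_j(t).\]
Define $\hat f_l$ and $\hat\beta_l$ in the same way for $K'$. If the two sets meet for uncountably many $t$, then some difference $f_j-\hat f_l$ takes one integer value on an uncountable set. Its derivative vanishes at the non-isolated points of that set, so $\beta_j(t)=\hat\beta_l(t)$ for infinitely many $t$. Each such $t$ gives a point $(ie^{it},e^{i\beta_j(t)})$ of $P(K)\cap P(K')$, a contradiction.
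\end{proof}

\section{Cobordisms}\label{sec:cob}

Cutting off $h$ near the ends of a cobordism would create an error in the levels comparable to the size of $h$, which is too large for our purpose. Instead we carry the perturbation across the cobordism.

\begin{lemma}\label{product}
Let $(W,S)$ be a definite concordance or a sum cobordism, with small perturbations of the form \eqref{pert} at its ends. Suppose that the solid tori with non-zero coefficient are the ends of disjoint products $[0,1]\times N\subset W\setminus S$ running from the incoming to the outgoing boundary. Suppose also that the coefficients at the two ends of each product agree, and that its core annulus is trivial in $H_2(W,\partial W)$. Then, for every $\epsilon>0$ and all sufficiently small generic perturbations at the ends, $(W,S)$ induces a local map that raises levels by at most $\epsilon$.
\end{lemma}

\begin{proof}
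Attach cylindrical ends, and choose a metric that is a product on each $\R\times N$. Let $V(A)$ be the 2--form supported on these regions which on each slice is the perturbation term given by $h$. We use the equation $(F_A+V(A))^+=0$. On the ends it is the gradient flow of $\CS+h$. By the discussion of reducibles in Section~\ref{sec:gauge}, it defines the local map of Theorem~\ref{quoted}(a) once arbitrarily small generic terms are added.

The form $V(A)$ has no component in the $\R$ direction. So $\tr(V(A)\wedge V(A))=0$, and the integral of $\tr(F_A\wedge V(A))$ is a multiple of the total change of $h$ along $\R$. For a solution $A$, the integral of $\tr((F_A+V(A))^2)$ therefore gives
\[\ell(\text{incoming limit})-\ell(\text{outgoing limit})=c'\,\|F_A+V(A)\|_{L^2}^2+c'',\]
with $c'>0$ and $c''$ independent of $A$.

We claim that $c''=0$. Since $H_1(W)=0$, and $S$ and the core annuli are null-homologous, the first homology of their complement is freely generated by their meridians. So the holonomy of the incoming reducible extends to a flat abelian connection outside the products. Extend it over the products by pull-back. The resulting connection satisfies $F_A+V(A)=0$, and it is the reducible solution of least index, joining $\theta$ (or $\theta\otimes\theta$) to $\theta$. This proves the claim, so solutions do not raise levels. As in \cite[Section 7]{DS}, the generic terms alter this inequality by an amount that tends to zero with them.
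\end{proof}

\begin{theorem}\label{props}
For small $t$ the following hold.
\begin{enumerate}[(a)]
\item If there is a definite concordance from $K$ to $K'$, then $\rr_t(K)\leq\rr_t(K')$.
\item $\rr_t(K_1\#\cdots\#K_\nu)\geq\min_j\rr_t(K_j)$.
\item If $\TB(J)\geq0$, then $\rr_t(-D(J))=\infty$ and $\rr_t(D(J))<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Since $S$ is null-homologous, it has a tubular neighborhood $[0,1]\times S^1\times D^2$ that induces the Seifert framing at both ends. So the solid tori $N_0$ for $K$ and $K'$ are joined by a product whose core is homologous to $S$. The map of Lemma~\ref{product} sends chains as in Definition~\ref{def:r} to chains of the same kind, with the same $a$.

(b) The 1--handle of a sum cobordism is attached inside tubular neighborhoods of the knots, so the cobordism is a product over their exteriors and Lemma~\ref{product} applies. If $z$ and $z'$ satisfy the conditions of Definition~\ref{def:r} for $a$ and $\epsilon$, then $z\otimes z'$ lies in $\theta\otimes\theta+\im\chi$ and satisfies them for $a$ and $2\epsilon$, by the Leibniz rule. Adding one summand at a time, we get
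\[\rr(K,t(h_1+\dots+h_\nu))\geq\min_j\rr_t(K_j).\]
By Lemma~\ref{basic}(c), the left side is $\rr_t(K)$.

(c) Changing a positive crossing of the clasp unknots $D(J)$. This change is effected by $-1$ surgery on an unknot having linking number zero with $D(J)$, and the trace of the surgery is a definite concordance from $D(J)$ to $O$. Turned upside down, it is a definite concordance from $O$ to $-D(J)$. As $\rr_t(O)=\infty$, part (a) gives $\rr_t(-D(J))=\infty$.

The same trace gives a local map $\wC(D(J))\to\wC(O)$. If $\rr_t(D(J))$ were infinite, Lemma~\ref{basic}(b) would give one in the other direction, and $\tilde s(D(J))$ would vanish. But $D(J)$ is strongly quasipositive of slice genus one when $\TB(J)\geq0$ \cite{R1,R2}, so $\tilde s(D(J))=1$ by Theorem~\ref{quoted}(b).
\end{proof}

\begin{rem}
We do not use the cobordisms of \cite{PC}, and there is a reason to avoid them. The December 2017 version of that paper relies on a negative definite cobordism from the double branched cover $\Sigma(D^r(T_{p,q}))$ to $S^3_{+1}(T_{p,q})$, and this cannot exist for $r=2$ and $T_{2,7}$. The cover is $1/2$ surgery on a sum of two copies of $D(T_{2,7})$, a knot of genus two, so its correction term is at least $-2$. On the other hand $d(S^3_{+1}(T_{2,7}))=-4$ \cite{NW,Ras}, and correction terms of homology spheres do not decrease along negative definite cobordisms \cite{OS}. The concordance statement of \cite{PC} follows from Corollary~\ref{torus} below.
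\end{rem}

\section{Independence}\label{sec:proof}

We first show that any relation among doubles forces two of them, of opposite signs, to share a curve. The main result then follows from Section~\ref{sec:reps}.

\begin{theorem}\label{criterion}
Let $J_1,\dots,J_N$ be knots with $\TB(J_i)\geq0$, where $N\geq 1$, and let $c_1,\dots,c_N$ be non-zero integers. If $\#_i\,c_iD(J_i)$ is $0$-bipolar, then there are $i,j$ with $c_i>0>c_j$ such that $P(D(J_i))\cap P(D(J_j))$ is infinite.
\end{theorem}

\begin{proof}
Write $K_i=D(J_i)$ and suppose that all these intersections are finite. The argument below uses one of finitely many collections of knots and cobordisms, and we take $t$ small enough for all of them. By Proposition~\ref{disjoint} we may also arrange that $\Sp_t(K_i)\cap\Sp_t(K_j)=\emptyset$ whenever $c_i>0>c_j$. The numbers $\rr_t(K_i)$ are finite by Theorem~\ref{props}(c). So Lemma~\ref{basic}(a) gives $\rr_t(K_i)\neq\rr_t(K_j)$ whenever $c_i$ and $c_j$ have opposite signs.

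Renumber so that $\rr_t(K_1)$ is least. The inverse of a $0$-bipolar knot is $0$-bipolar, so we may assume $c_1>0$. Put
\[K'=(1-c_1)K_1\,\#\,(-c_2)K_2\,\#\cdots\#\,(-c_N)K_N,\]
which is the unknot if the sum is empty. Each summand is either some $-K_i$, for which $\rr_t=\infty$, or some $K_j$ with $c_j<0$, for which $\rr_t(K_j)>\rr_t(K_1)$. By Theorem~\ref{props}(b),
\[\rr_t(K')>\rr_t(K_1).\]
On the other hand, $K_1\#-K'=\#_i\,c_iK_i$ bounds a null-homologous disk in a simply connected negative definite 4--manifold. Removing a ball gives a definite concordance from $O$ to $K_1\#-K'$. Summing it with the product concordance of $K'$, and then cancelling $-K'\#K'$ by an ordinary concordance, gives a definite concordance from $K'$ to $K_1$. Hence $\rr_t(K')\leq\rr_t(K_1)$ by Theorem~\ref{props}(a), a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\{K_i\}$ be a family of pairwise coprime knots with $\TB(K_i)\geq0$. The following families are independent in $\mathcal C$, and even in the quotient of $\mathcal C$ by the $0$-bipolar knots:
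\begin{enumerate}[(a)]
\item the family $\{D(K_i)\}_i$;
\item the family $\{D^r(K_i)\}_i$ for each $r\geq1$, if the $K_i$ are tame (for instance, small);
\item the whole family $\{D^r(K_i)\}_{r\geq1,\,i}$, if the $K_i$ are tame and steep.
\end{enumerate}
\end{theorem}

\begin{proof}
Doubling preserves the condition $\TB\geq0$ \cite{R2}, so Theorem~\ref{criterion} applies to any combination of the knots $D^r(K_i)$. In each of the three families, distinct members have sets $P$ with finite intersection. This is Proposition~\ref{coprime}(a) in the first case, and Proposition~\ref{coprime}(b) applied $r$ times in the second. In the third case, members with the same $r$ are covered by the second case and members with different $r$ by Proposition~\ref{coprime}(c).
\end{proof}

Here are some companions to which the theorem applies; all are non-trivial positive knots, so $\TB\geq0$. The positive twist knots are small, and their $A$-polynomials are irreducible of distinct degrees \cite{HS}, so they satisfy (b). The hyperbolic $(-2,3,n)$ pretzel knots, with $n\geq7$ prime to $6$, are small and have a single curve of irreducible characters. The slopes it detects lie in $[16,2n+6]$ and include $2n+6$ \cite{Mattman}, so these knots satisfy (c). The curves of an algebraic knot have the form $LM^s=\pm1$ with $s\geq6$ \cite{NZ}, so (c) also applies to any family of algebraic knots whose sets of exponents $s$ are disjoint.

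The method falls short of the independence of \emph{all} the knots $D^r(T_{p,q})$. The $A$-polynomial of $D(T_{p,q})$ depends only on $pq$ \cite{Ruppe}, and our criterion does not decide whether, for example, $D^2(T_{3,10})$ and $D^2(T_{5,6})$ are concordant. For torus knots, coincidences of this kind are the only remaining source of relations.

\begin{cor}\label{torus}
Let $p_i,q_i\geq2$ be relatively prime and let $r_i\geq1$. If a non-trivial combination $\#_i\,c_iD^{r_i}(T_{p_i,q_i})$ is $0$-bipolar, then $r_i=r_j$ and $p_iq_i=p_jq_j$ for some $i,j$ with $c_i>0>c_j$. In particular, if the pairs $(r_i,p_iq_i)$ are distinct, as they are under \eqref{growth}, then $\{D^{r_i}(T_{p_i,q_i})\}_i$ is independent in $\mathcal C$.
\end{cor}

\begin{proof}
We have $\TB(T_{p,q})=pq-p-q>0$. The element $\mu^{pq}\lambda$ is central in the group of $T_{p,q}$, so $P(T_{p,q})$ lies on the curves $LM^{pq}=\pm1$. Hence torus knots are tame and steep, and two of them are coprime when their products $pq$ differ. By Proposition~\ref{coprime}, the knots $D^r(T_{p,q})$ and $D^{r'}(T_{p',q'})$ are coprime unless $(r,pq)=(r',p'q')$. Now apply Theorem~\ref{criterion}.
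\end{proof}

\end{document}
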